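# A polynomial-time (3/2+ε)-approximation for rotation distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rotation distance between binary trees, or equivalently the flip distance between triangulations of a convex polygon, is NP-hard to compute and easy to approximate within a factor of 2. Whether a smaller constant factor can be achieved in polynomial time has been open. We give a deterministic polynomial-time (3/2+ε)-approximation for every fixed ε>0. The proof splits a geodesic among many small pieces so that almost no flip is inherited twice, and then solves the scheduling problem that arises in putting the pieces back together.

## 1. Introduction

A *flip* in a triangulation of a convex polygon replaces a diagonal by the other diagonal of the surrounding quadrilateral. The *flip distance* $d=d(S,T)$ is the least number of flips turning a triangulation $S$ into a triangulation $T$. It equals the rotation distance of the dual binary trees [15]. If $n=|S\setminus T|$, then $n\le d\le 2n$.

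**Previous results.** The problem of computing $d$ goes back to Culik and Wood [3], and Dorfer [4] recently proved it NP-hard. The fastest known parameterized algorithm, due to Li and Xia [9], takes time $O^*(3.82^d)$.

The best general approximation ratio has been 2, which Cleary and St. John [2] obtain in linear time. Li and Zhang [10] improved it in two special cases. They achieved $2-2/(4(D-1)(D+6)+1)$ when every vertex meets at most $D$ diagonals, and $1.97$ for triangulations without internal triangles. Dorfer [4, §2] records as open whether a ratio below 2 is achievable in general. We settle this problem, with a ratio that also improves both special cases.

**Theorem.** *For every fixed $\varepsilon>0$ there is a deterministic polynomial-time algorithm that, given triangulations $S,T$ of a convex polygon, outputs a flip sequence from $S$ to $T$ of length at most*
$$\min\{2n,\;3d-2n+\varepsilon n\}\le(3/2+\varepsilon)\,d .$$

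The inequality holds because the minimum is at most the average and $n\le d$. The exponent in the running time depends on $\varepsilon$ and is very large. We do not decide whether an approximation scheme exists.

**Method and credits.** The starting point is the decomposition argument of Pournin and Wang [13, §5]. They project one geodesic in two ways and show that the projections inherit disjoint sets of flips. Doyle, Ellison and Wang [5] have an analogue for tetrahedral fillings. We apply this idea to many pieces at once, which we obtain from planar separators of $S\cup T$. A piece inherits a flip only if it contains at least three of the flip's four vertices (Section 4).

The pieces cannot then be solved independently, because their edges cross and so constrain the order of each other's flips. Such constraints are central to the conflict graphs of [1, 4], and flip distance can exceed filling volume by a constant factor [16]. We show that, after a few pieces are discarded, it suffices to check the constraints on bounded sets of pieces (Section 5). The resulting optimization problem can be solved exactly in polynomial time (Section 6).

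We also adapt the analysis of treaps [14], the merging procedure of Guillemot and Marx [8], a layering argument of Dvořák and Sereni [6], and the use of logarithmic-size separators in [7]. These adaptations are proved below.

## 2. Preliminaries

The polygon has vertices $1,\dots,N$ in order. An *edge* is a segment between any two vertices, so it is a side or a diagonal. Two edges *cross* if their four ends are distinct and alternate around the polygon. A *dissection* is a non-crossing edge set containing all sides, and a triangulation is a maximal dissection.

If $pq$ crosses $uv$, then every $u$–$v$ path avoiding $p$ and $q$ has an edge crossing $pq$. We call this the *path principle*.

We use two published results.

* **Strong convexity** [15, Lemma 3]. An edge common to two triangulations belongs to every triangulation on every shortest flip sequence (*geodesic*) between them. Hence each edge is present during a single interval of a geodesic, and $d$ is additive when the polygon is cut along common diagonals.
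* **Planar separators** [11, 12]. In a planar graph with $k$ vertices and nonnegative vertex weights, one can find in polynomial time $O(\sqrt k)$ vertices whose removal leaves components with at most $2/3$ of the weight each. For $\delta>0$, one can also find at most $\delta k$ vertices whose removal leaves components of size $O(\delta^{-2})$.

A triangulation with $j$ diagonals can be turned into the fan at any given vertex by at most $j$ flips. By cutting along common diagonals, we can therefore join any triangulations $U,U'$ by an explicit sequence of at most
$$2\,|U\setminus U'| \tag{1}$$
flips.

We consider two kinds of *moves* between non-crossing edge sets.

* A *flip*, of cost 1, exchanges the diagonals of a quadrilateral whose four sides are present.
* A *triangle move*, of cost 2, inserts or deletes an edge $uw$ while $uv$ and $vw$ are present for some $v$.

**Lemma 1.** *Suppose a given sequence of dissections proceeds by moves of total cost $c$ and by $z$ further steps, each inserting or deleting an arbitrary diagonal. In polynomial time one can compute a sequence of at most $c+8z\ln N$ flips from a triangulation containing the first dissection to one containing the last.*

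*Proof.* Rank the vertices uniformly at random. For a face $F$, obtain a triangulation $\tau(F)$ by repeatedly cutting off the ear at the vertex of lowest rank. A diagonal $pq$ of $F$ lies in $\tau(F)$ if and only if all vertices of $F$ on one side of $pq$ rank below both $p$ and $q$. This condition survives the removal of vertices other than $p,q$ from $F$.

Complete each dissection by applying $\tau$ to its faces. A flip of dissections remains one flip.

Consider a triangle move, where deleting $uw$ merges the triangle $uvw$ and a face $F$ into a face $F'$ with $m$ vertices. Every diagonal of $\tau(F')$ not incident with $v$ is an edge of $\tau(F)$. So the two completions differ only within the fan of $\tau(F')$ at $v$. The number of flips needed is at most the number of diagonals of $\tau(F')$ at $v$. By symmetry its expectation is $2(m-3)/m<2$.

Now consider inserting $xy$ into a face $F$; deletion is the reverse. Only diagonals of $\tau(F)$ that cross $xy$ are lost, and each has $x$ or $y$ on a low-ranked side. At most $j$ diagonals cut off $j$ vertices including $x$. The probability that these $j$ vertices rank below both ends is $2/((j+1)(j+2))$. So the expected number of lost diagonals is at most
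$$2\sum_{j=1}^{N-3}\frac{2j}{(j+1)(j+2)}\le4\ln N,$$
and (1) gives at most $8\ln N$ flips in expectation.

Apart from constants, our bound is a sum of polynomially many indicators of the form "$pq\in\tau(F)$". Given the vertices holding the lowest ranks, their conditional probabilities follow from the same formula and inclusion–exclusion over the two sides. The method of conditional expectations therefore finds a suitable ranking deterministically. ∎

## 3. Pieces, itineraries and the algorithm

By additivity and (1), it suffices to achieve length $3d-2n+\varepsilon n$ when $S$ and $T$ have no common diagonal. We assume this, so $n=N-3$. We also assume $\varepsilon\le1$ and put $\delta=\varepsilon/522$. From now on, constants, including those in $O(\cdot)$, depend only on $\delta$. An integer $s=\Theta(\log N)$ will be fixed at the end of this section. Instances of bounded size are solved by exhaustive search, so we may assume $N\ge\max(s,6)$.

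### Atoms and pieces

The graph $G=S\cup T$ is planar, since the diagonals of $T$ can be drawn outside the polygon. A vertex of degree greater than $s$ in $G$ is a *hub*.

Partition $1,\dots,N$ into intervals called *atoms*. Each hub is an atom by itself, and the other atoms are chosen greedily as maximal intervals of total degree at most $s$. Two consecutive atoms have total degree above $s$, so the number of atoms is
$$M\le13N/s.$$
We number them $1,\dots,M$ in order. Contracting the atoms in $G$ gives a simple planar graph $Q$.

Remove from $Q$ all hubs and at most $\delta M$ further atoms so that every component has at most $r_0=O(1)$ atoms. A *piece* consists of such a component, whose atoms are called *private*, together with all hubs adjacent to it in $Q$. Distinct pieces share only hubs.

Discard the pieces with more than $3r_0/\delta$ hubs. Since $Q$ has fewer than $3M$ edges, there are at most $\delta M/r_0$ of them. Each remaining piece has at most $r=r_0+\lceil3r_0/\delta\rceil$ atoms. We shall twice more discard at most $\delta M/r$ pieces. In the end, at most $4\delta M$ non-hub atoms belong to no piece.

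For a set $B$ of atoms, $V(B)$ denotes the set of their vertices. An edge is *within* $B$ if both its ends lie in $V(B)$. Vertices of private atoms are called private. A *$P$-edge* is an edge within the piece $P$ with at least one private end. No edge is a $P$-edge for two pieces.

Let $\lambda$ be the number of edges of $G$ that are $P$-edges for no remaining piece $P$. Each of them joins two hubs or meets a non-hub atom outside all pieces. Hence
$$\lambda\le4\delta Ms+3M\le52\delta N+3M. \tag{2}$$

### Itineraries

A *block* of $P$ is a subset of $P$ containing a private atom. Two blocks, of the same or different pieces, *conflict* if they share a private atom or if an edge within one crosses an edge within the other. Blocks with no common private atom conflict exactly when four distinct atoms, taken alternately from the two blocks, occur in cyclic order. Enlarging blocks preserves conflict.

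A *layout* of $P$ is a set of pairwise non-conflicting blocks of $P$ covering its private atoms. A *passage* of $P$ is any edge with no end at a private vertex of $P$.

Put $b=5r^2$. An *itinerary* for $P$ is a sequence of layouts $L_0,\dots,L_m$, with $m\le b$, satisfying the following conditions.

* **(I1)** Each step, called an *event*, replaces one or two blocks by a single larger block containing them, or does the reverse. The larger block is the *support* of the event.
* **(I2)** For each passage, the indices $i$ for which it crosses no edge within a block of $L_i$ form an interval, possibly empty.

A *life* is a block together with a maximal interval of indices at which it belongs to the layout. A *plan* for the itinerary gives each life, with block $B$, a nonempty sequence of non-crossing edge sets within $B$, consecutive sets differing by a move. It must satisfy two conditions.

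* **(P1)** The first sets of the lives at index $0$ together contain all $P$-edges of $S$. The last sets of the lives at index $m$ together contain all $P$-edges of $T$.
* **(P2)** At each event, the union of the last sets of the lives ending there differs in at most $b$ edges from the union of the first sets of the lives beginning there.

The cost of a plan is the total cost of its moves. The cost of an itinerary is the least cost of a plan for it. Itineraries with no plan are ignored.

A piece has $O(1)$ itineraries. It has at most $rs$ vertices, and so at most $16^{rs}=N^{O(1)}$ non-crossing edge sets. A cheapest plan is a shortest path in a graph whose nodes consist of an index $i$ and one edge set for each block of $L_i$. Thus all costs and cheapest plans can be computed in polynomial time.

An *assignment* chooses an itinerary for each piece, and its cost is the sum of their costs. A *schedule* for a set of pieces is a linear order of their events that respects each itinerary and in which no two current blocks ever conflict. An assignment is *$g$-feasible* if every set of at most $g$ pieces has a schedule.

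### Three propositions

**Proposition A.** *Whichever pieces have been discarded, some assignment of cost at most $3d-2n+\lambda+O(M)$ has a schedule for all remaining pieces.*

**Proposition B.** *There is a constant $g$ for which one can discard, in polynomial time, at most $\delta M/r$ pieces so that the following holds, also after further discards. From a $g$-feasible assignment of cost $c$, one can compute in polynomial time a flip sequence from $S$ to $T$ of length at most $c+4\lambda+O(M\log N)$.*

**Proposition C.** *For constant $g$, one can in polynomial time discard at most $\delta M/r$ pieces and find a cheapest $g$-feasible assignment for the rest.*

*Proof of the Theorem.* Make the discards of Proposition B, apply Proposition C, and convert the resulting assignment by Proposition B. The assignment in Proposition A is $g$-feasible. So, by (2), the output has length at most
$$3d-2n+260\,\delta N+CM\ln N,$$
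where $C$ depends only on $\delta$ and not on $s$. Take $s=\lceil13C\delta^{-1}\ln N\rceil$. The last two terms then sum to at most $261\delta N\le522\delta n=\varepsilon n$. ∎

## 4. Splitting a geodesic: proof of Proposition A

Fix a geodesic $S=U_0,\dots,U_d=T$. Introduce half-integer times by setting $U_{t+1/2}=U_t\cap U_{t+1}$. Consecutive sets now differ in one edge, and each edge is present during an interval of times. Fix a piece $P$.

### Pruning

Let $D_t$ be the set of $P$-edges of $U_t$ that have not been *pruned*; initially none has. A passage is *free* at time $t$ if it crosses no edge of $D_t$.

Suppose a passage is free at times $t<t'$ but not at some time between them. Prune every edge that crosses it and belongs to $D_{t''}$ for some $t''\in(t,t')$. Such an edge is absent from $U_t$ and $U_{t'}$, so it is present only between these times. Repeat this operation as long as possible. At the end:

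1. each passage is free during an interval of times, possibly empty;
2. no edge of $S$ or $T$ has been pruned;
3. each pruned edge of $U_t$ crosses a passage that is free at time $t$.

### The itinerary

At time $t$, take each connected component of the graph that $D_t$ induces on the private vertices, and add the hubs adjacent to it in $D_t$. Sides are never pruned, so this is a union of atoms and defines a block.

Any two vertices of such a block are joined by a path in $D_t$ whose interior vertices are private vertices of that block. The path principle therefore gives:

**(a)** A passage is free if and only if it crosses no edge within a block.

**(b)** Distinct blocks at the same time, of any pieces, do not conflict.

For (b), crossing edges within the two blocks would give two vertex-disjoint paths in $U_t$ with alternating ends. Two applications of the path principle would then give a crossing in $U_t$. We also need:

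**(c)** For $u$ private and $v\in V(P)\setminus\{u\}$, the vertex $v$ is in the block $B$ of $u$ if and only if $uv$ crosses no free passage.

One direction follows from (a). For the other, suppose $v$ lies in the open arc between cyclically consecutive vertices $c_1,c_2$ of $V(B)$. Put $p_i=c_i$ if $c_i$ is a hub, and otherwise let $p_i$ be the neighbour of $c_i$ along this arc. In the second case $p_i\notin V(P)$, since otherwise the side $c_ip_i$ would put $p_i$ in $V(B)$. So $p_1p_2$ is a passage crossing $uv$.

Suppose $xy\in D_t$ crosses this passage, with $x$ on the same side as $v$. Then $x\notin V(B)$, so $y$ is not a private vertex of $B$. Hence $y\notin\{c_1,c_2\}$, and $xy$ crosses $c_1c_2$. (If $c_1=c_2$, no such $y$ exists.) The $c_1$–$c_2$ path through private vertices of $B$ avoids $x$ and $y$, so it crosses $xy$. This contradiction shows that the passage is free and proves (c).

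By (c), the free passages determine the layout. Divide the vertices that are not private to $P$ into at most $2r$ classes: the individual hubs of $P$, and the maximal arcs outside $V(P)$. Whether a passage is free depends only on the classes of its ends, and a passage with both ends in one class is always free. By property 1, each of the fewer than $2r^2$ pairs of classes changes status at most twice. So the layout changes at most $4r^2\le b$ times.

Omitting consecutive repetitions, the layouts form an itinerary. Condition (I1) holds because inserting one edge can only merge two blocks or add a hub to a block. Condition (I2) follows from (a) and property 1.

Do this for every piece. Each half-step affects at most one piece, so by (b) the order of time is a schedule.

### The plan

Write $U_t[B]$ for the edges of $U_t$ within $B$. Give a life with block $B$ the sets $U_t[B]$ for the integer times $t$ in that life. If the life consists of a single half-integer time $t$, use just $U_t[B]$.

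Suppose the integers $t$ and $t+1$ both lie in the life, and consider the quadrilateral of the flip between them.

* If all four of its vertices lie in $V(B)$, then $U_t[B]$ changes by a flip.
* If exactly three do, then it changes by a triangle move.
* Otherwise it does not change. A change would require one diagonal to be within $B$ and the other to have both ends outside $V(B)$. When the latter is present, it would cross a path within $B$ joining the ends of the former.

Condition (P1) follows from property 2. By (a) and property 3, the $P$-edges of $U_t[B]$ are exactly the edges of $D_t$ with a private end in $B$. So at the two times adjacent to an event, the relevant unions differ in at most one $P$-edge and at most $r^2$ edges between hubs. Passing to the nearest integer time in each of the at most three lives changes at most three more edges. Since $r^2+4\le b$, condition (P2) holds.

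### The cost

Let these plans contain $f$ flips and $e$ triangle moves in total, over all pieces.

Suppose a flip of the geodesic produces moves in two different blocks. Each block contains a diagonal of its quadrilateral. By (b) it is the same diagonal, so both its ends are hubs. An edge is inserted at most once and deleted at most once along the geodesic. Hence at most $r^2$ flips involve a diagonal joining two hubs of a given piece, and each produces at most $r$ moves in that piece. Every other flip is inherited at most once. Therefore
$$f+e\le d+r^3M. \tag{3}$$

For each piece $P$, the union of its current edge sets starts as a subset of $S$ and ends as a subset of $T$. It must lose every $P$-edge that is a diagonal of $S$ and gain every $P$-edge that is a diagonal of $T$. Over all pieces this requires at least $2n-\lambda$ changes. A flip makes at most two changes, a triangle move at most one, and an event at most $b$. Therefore
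$$2f+e\ge2n-\lambda-b^2M. \tag{4}$$

By (3) and (4), the cost is
$$f+2e=3(f+e)-(2f+e)\le3d-2n+\lambda+O(M).\qquad∎$$

## 5. Local schedules suffice: proof of Proposition B

Let $H$ be the subgraph of $Q$ consisting of the path $1,2,\dots,M$ and, for each remaining piece, the edges of $Q$ inside it that have a private end. Private atoms have degree at most $r+1$ in $H$. Any two atoms of a piece are joined in $H$ by a path of fewer than $r$ edges whose interior atoms are private.

Consider a partition of the atoms into intervals, called *cells*. The degree of a cell is the number of other cells adjacent to it in $H$. Put $\Delta=\max(r+1,24)$ and $\Lambda=(\Delta+1)^r$. The partition is *tame* if every cell of degree above $\Delta$ is a single hub. The partition into singletons is tame.

**Lemma 2.** *Consider a tame partition with $k$ cells.*

*(i) If $Y$ is a set of singleton cells and $k\ge4|Y|+2$, then two consecutive cells outside $Y$ can be merged so that the partition stays tame.*

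*(ii) If a cell $J$ is not a single hub, then the pieces meeting $J$ together meet at most $\Lambda$ cells.*

*Proof.* (i) Contracting the cells gives a planar graph, so the degree sums of all consecutive pairs total less than $12k$. At least $k-1-2|Y|\ge k/2$ pairs avoid $Y$, and one of these has degree sum below 24. Merge it. No other degree increases.

(ii) Each cell in question is reached from $J$ in fewer than $r$ steps. Every step starts at $J$ or at a cell containing a private atom, and all such cells have degree at most $\Delta$. ∎

The next lemma is an algorithmic form of a result in [6].

**Lemma 3.** *For every integer $t\ge0$ and every $\eta>0$ there is an $h$ with the following property. Suppose a vertex-weighted graph is given with an ordering in which the earlier neighbours of each vertex form a clique of size at most $t$. Then one can delete, in polynomial time, at most an $\eta$ fraction of the weight so that no path on $h$ vertices remains.*

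*Proof.* We use induction on $t$; for $t=0$ take $h=2$. We may assume the graph is connected. Divide it into layers by distance from its first vertex.

The latest vertex of an induced path must be one of its ends. Applied to shortest paths from the first vertex, this shows that every other vertex has an earlier neighbour in the previous layer. So each layer satisfies the hypothesis with $t-1$.

Moreover, two vertices of layer $i$ that are joined by a path through deeper layers are adjacent. Otherwise, take an induced such path. Its latest vertex is an end, and so has earlier neighbours in both layers $i-1$ and $i+1$. These would have to be adjacent, which is impossible.

Let $a=\lceil2/\eta\rceil$ and delete the lightest residue class of layers modulo $a$. Apply induction with $\eta/2$ inside each layer, obtaining a bound $h'$. On a surviving path, the vertices in its shallowest layer, taken in order, themselves form a path. So there are fewer than $h'$ of them, and they split the rest into at most $h'$ subpaths. By induction on $j$, a surviving path within $j$ consecutive layers has fewer than $(h')^j$ vertices. Take $h=(h')^a$. ∎

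**Lemma 4.** *There is a constant $g\ge4$ for which one can discard, in polynomial time, at most $\delta M/r$ pieces so that the following holds. Let $B_1,\dots,B_\ell$ be blocks of remaining pieces, each with at least two atoms. If two of them conflict exactly when their indices are cyclically consecutive, then $\ell\le g$.*

*Proof.* **The discards.** Starting from singletons, apply Lemma 2(i) with $Y=\emptyset$ until one cell remains. Call the cells created by merging *nodes*. Any two nodes are nested or disjoint. For distinct atoms $x,y$, let $J(x,y)$ be the smallest node containing both. For a node $J$, put
$$A(J)=\{J(x,y):\ x\in J,\ y\notin J,\ x\text{ and }y\text{ lie in a common piece}\}.$$
Here $J(x,y)$ depends only on the cell containing $y$ when $J$ is created. So $|A(J)|\le\Lambda$ by Lemma 2(ii). If $J'\subsetneq J''$ both belong to $A(J)$, then the pair witnessing $J''$ also shows that $J''\in A(J')$.

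Let $\Gamma$ be the graph joining each node $J$ to the members of $A(J)$. Ordered by decreasing size, it satisfies the hypothesis of Lemma 3. Weight $J$ by the number of triples $(P,x,y)$ with $x<y$ in $P$ and $J(x,y)=J$. The total weight is at most $r^2M$. Apply Lemma 3 with $\eta=\delta/r^3$, obtaining $h$, and discard every piece that contributes weight to a deleted node. Put $g=2h+4$.

**From a cycle of blocks to a path of intervals.** Assume $\ell\ge6$. Suppose $B$ and $B'$ do not conflict. A private atom of $B'$ lies strictly between two cyclically consecutive atoms of $B$, and all of $B'$ then lies in that closed arc. Say that $B$ *encloses* $B'$ unless this is the arc running from $\max B$ around to $\min B$.

Two blocks cannot enclose each other. Otherwise each would consist of the same two atoms, and they would share a private atom.

The non-neighbours of $B_i$ on the cycle form a path. They all lie in the same arc of $B_i$, because two of them in different arcs could not conflict. So if $B_i$ encloses one non-neighbour, it encloses them all. It follows that any two enclosing blocks are consecutive. After renumbering, none of $B_1,\dots,B_{\ell-2}$ encloses another.

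For $i\le\ell-2$, let $\sigma_i$ be the real interval $[\min B_i,\max B_i]$, with each end omitted if it is a hub. Consecutive intervals meet, since their blocks conflict.

For non-consecutive blocks, neither has an atom strictly between the extremes of the other. Their two extremes cannot both coincide, since these would be hubs with a private atom between them. So the closed intervals share at most an end, which is then a hub. Thus $\sigma_i$ and $\sigma_j$ meet exactly when $|i-j|\le1$. In particular, for $2\le i\le\ell-3$, the interval $\sigma_i$ is contained in neither of its neighbours.

**From intervals to a path in $\Gamma$.** Let $J_i=J(\min B_i,\max B_i)$. This node was not deleted. Take consecutive $i,j$ in $\{2,\dots,\ell-3\}$. Since $\sigma_i$ and $\sigma_j$ meet, the nodes $J_i$ and $J_j$ are nested.

Suppose $J_i\subsetneq J_j$. The interval $\sigma_j$ meets $\sigma_i$ without containing it, so an extreme of $B_j$ lies in $J_i$. The other extreme does not, by minimality of $J_j$. Hence $J_j\in A(J_i)$.

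So consecutive terms of $J_2,\dots,J_{\ell-3}$ are equal or adjacent in $\Gamma$. All intervals with the same node contain the half-integer at which its two parts were merged. A node therefore occurs at most twice, and only consecutively. This gives a path on at least $(\ell-4)/2$ undeleted nodes, so $\ell\le g$. ∎

*Proof of Proposition B.* Make the discards of Lemma 4, and take a $g$-feasible assignment.

**Conflicting lives have a forced order.** We claim that two lives with conflicting blocks occur in the same order in every schedule of their pieces. Within one piece, the itinerary fixes the order.

For lives of distinct pieces $P$ and $P'$, some edge $\gamma$ within the block of $P'$ crosses an edge within the block of $P$. The edge $\gamma$ is a passage of $P$. While the life of $P'$ is current, the index of $P$ must lie in the interval that (I2) associates with $\gamma$. The life of $P$ is disjoint from that interval, so it lies wholly before or wholly after it. This fixes the order and proves the claim.

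**Ordering all events.** Call two events *adjacent* if their supports conflict. Every event begins or ends a life of its support. By the claim, adjacent events occur in the same order in every schedule of their pieces. Direct each adjacent pair accordingly.

Suppose there is a directed cycle, and take a shortest one. It is induced, since a chord in either direction would give a shorter directed cycle. Supports have at least two atoms, so by Lemma 4 the cycle involves at most $g$ pieces. These pieces have a schedule, in which every arc points forward. This is a contradiction.

Order all events topologically. This may reorder non-adjacent events of one piece, but it has the following two properties.

* Each life begins before it ends. If it has both a beginning and an ending event, their supports contain its block, so they are adjacent.
* Conflicting lives are never current together. The event ending the earlier life either equals, or is directed towards, the event beginning the later one.

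**Executing the plans.** Take cheapest plans and process the events in this order. Perform the moves of each life just before it ends, or at the very end if no event ends it. The union of the current edge sets and the polygon's sides is always a dissection.

A flip within a block is a flip of this dissection. Indeed, each of its two diagonals crosses the other, so neither lies within another current block. A triangle move is either a triangle move of the dissection or leaves it unchanged. By (P2), each event takes at most $b$ deletions and insertions, with the deletions done first. There are at most $bM$ events.

Lemma 1 now gives at most $c+8b^2M\ln N$ flips. By (P1), the first and last triangulations miss at most $\lambda$ edges of $S$ and $T$, respectively. By (1), a further $4\lambda$ flips complete the sequence. ∎

## 6. Optimization: proof of Proposition C

We first make the treewidth of $H$ logarithmic. We then give a dynamic program whose tables have size singly exponential in the width.

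**Lemma 5.** *In polynomial time one can discard at most $\delta M/r$ pieces and find a tree decomposition of the resulting graph $H$ of width $O(\log M)$.*

*Proof.* Give each atom a fixed weight $\omega$, equal to one plus the number of pieces containing it. The total weight is at most $(r+1)M$.

Let $k$ be a parameter. By two applications of the separator theorem, any planar graph on at most $5k$ vertices has a set of at most $a=O(\sqrt k)$ vertices that is a $2/3$-separator for two given weight functions at once. Put $q=6a$, and take $k$ large enough that $q\le k$.

We recursively process a set $X$ of atoms whose neighbourhood $Y$ in $H$ has size at most $q$. Initially $X$ consists of all atoms.

The set $X$ is a union of at most $q+1$ intervals. Divide these greedily into cells, each either a singleton or of weight at most $\omega(X)/k$. Make each atom of $Y$ a singleton cell. There are at most $2k+2q+1\le5k$ cells. Contract them in $H[X\cup Y]$, and choose at most $a$ cells that form a $2/3$-separator both for $\omega$ on $X$ and for the number of atoms of $Y$.

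Discard all pieces meeting a chosen non-singleton cell. There are at most $a\,\omega(X)/k$ of them. The atoms in these cells now have only their path edges in $H$. Let $Z$ be the set of end atoms of all chosen cells, so $|Z|\le2a$.

Each component of $H[X\setminus Z]$ either is the interior of a chosen cell or lies in one component left by the separator. So it has weight at most $2\omega(X)/3$ and at most $2q/3+2a=q$ neighbours, all in $Y\cup Z$. Create the bag $Y\cup Z$, and attach below it the decompositions obtained recursively from these components. Later discards only remove edges, so the result is a tree decomposition of width $O(\sqrt k)$.

The recursion has depth $O(\log M)$, and the sets $X$ at one depth are disjoint. In total, $O(M\log M/\sqrt k)$ pieces are discarded. Take $k$ to be a sufficiently large constant times $\log^2M$. ∎

### The dynamic program

To each bag, add all atoms of every piece that has a private atom in it. The private atoms of a piece are connected in $H$, and each of its hubs is adjacent to one of them. So this is still a tree decomposition, of width $O(\log M)$. Attach one leaf for each piece, with that piece as its bag, and make the rooted tree binary by duplicating bags.

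Fix a tree node with bag $Y$, and let $\mathcal A$ be the set of pieces whose leaves lie below it. Since $H$ contains the path $1,\dots,M$, we have:

$(*)$ No interval of atoms disjoint from $Y$ meets both a piece in $\mathcal A$ and a piece outside $\mathcal A$.

Given an assignment on $\mathcal A$, the *type* of a tuple of at most $g$ distinct pieces records:

* for each piece, its size, its private atoms and its itinerary, with atoms named by their positions in that piece;
* all relations $<$, $=$, $>$ among the atoms of these pieces and the atoms of $Y$.

The *signature* of the assignment is the set of types that occur. It can be computed in polynomial time.

Whether some pieces have a schedule depends only on their itineraries and the relative order of their atoms. By $(*)$, the order between an atom of a piece in $\mathcal A$ and an atom of any other piece is determined by their positions relative to $Y$. Thus, in a set of at most $g$ pieces with no schedule, the part in $\mathcal A$ may be replaced by any tuple of the same type, and there is still no schedule. It follows that two assignments on $\mathcal A$ with the same signature have exactly the same $g$-feasible completions.

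Work upwards through the tree. At the leaf of a piece, list its itineraries. At an inner node, form all combinations of the assignments stored at its children, and keep a cheapest one for each signature. By induction, replacing one child's part at a time, every assignment on $\mathcal A$ has a stored counterpart that costs no more and has the same $g$-feasible completions. At the root, test $g$-feasibility directly and return the cheapest feasible entry.

It remains to bound the table sizes.

**Lemma 6.** *At a node with bag $Y$ there are at most $2^{O(|Y|+1)}$ signatures.*

*Proof.* By Lemma 2(i), there is a tame partition with fewer than $4|Y|+2$ cells in which the atoms of $Y$ are singletons. The *fine type* of a tuple is its type together with the cell containing each of its atoms. Join two pieces if they meet a common non-singleton cell, and call a tuple *linked* if it is connected under this relation.

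In a linked tuple, fix the cell containing a private atom of the first piece. By repeated use of Lemma 2(ii), all cells met by the tuple lie in a set of at most $(\Lambda+1)^g$ cells determined by this one. So, over all assignments, linked tuples have only $O(|Y|+1)$ possible fine types.

It now suffices to show that the fine types of the linked tuples determine the signature. Suppose they are the same for assignments $\alpha$ and $\alpha'$. Split any tuple under $\alpha$ into its maximal linked subtuples, and replace each by a tuple of the same fine type under $\alpha'$.

Different subtuples share only singleton cells. So the order between their atoms is determined by the cells and is preserved. Also, no cell contains private atoms from two different subtuples, so the replacements consist of distinct pieces. The new tuple therefore has the same type as the old one. By symmetry, $\alpha$ and $\alpha'$ have the same signature. ∎

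Since $|Y|=O(\log M)$, all tables have polynomial size. This proves Proposition C and completes the proof of the Theorem. ∎
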